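\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem*{conditionE}{Condition E}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\topic}[1]{\begin{center}\large\textit{#1}\end{center}}

\title{From Comparative Statics to Dynamics: The Shape of Optimal Stopping Boundaries in Nonstationary Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What shape does an optimal stopping boundary take when the value of waiting is not monotone in time? We answer this question for symmetric choice problems that are mixtures of stationary ones, as when a decision maker learns about an unknown parameter. The boundary crosses any level at most as often as the stationary threshold does when the parameter varies, and this bound is attained. Dynamics can therefore be read from stationary comparative statics. In sequential sampling with unknown difficulty, the optimal evidence boundary is single-peaked for every symmetric prior and every power loss. We find the exact difficulty that separates collapsing from expanding boundaries, and prove that Chernoff's boundary turns exactly once. Accuracy on a given task may rise and then fall with decision time, but it never falls and then rises.
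\end{abstract}

Much of what is known about nonstationary stopping problems rests on one argument. If the value of waiting falls over time at every state, the continuation region shrinks, and if it rises, the region grows. \citet{CD} build a general theory on this argument and use it to explain why slow decisions can be less, or more, accurate than fast ones.

The argument is silent when the value of waiting moves in both directions, and this happens in the leading application. Consider a decision maker (DM) who does not know how hard her task is. As time passes without conclusive evidence, she infers that it is hard. She then needs more evidence to reach a given confidence, but evidence is also less worth its cost. The balance of these forces determines how much evidence she demands. This \emph{evidence boundary} is what experimenters estimate, and it governs accuracy on any given task. \citet{EV} point to its lack of monotonicity as the obstacle to treating general priors and losses, which they pose as an open problem. To our knowledge, its shape has not been established even in the Gaussian problem of \citet{Ch61}.

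This paper determines that shape for all symmetric priors. It does so through a general principle that links the evolution of a boundary over time to comparative statics across stationary problems.

\topic{Statics and Dynamics: General Results}

We first compare two nonstationary problems with the same cost of waiting. Their boundaries cross at most as often as their stakes do (Theorem~\ref{thm:cross}). No monotonicity in time is assumed.

Our main result concerns mixtures of stationary problems. Each component has its own effective discount rate and its own constant threshold, which solves an explicit scalar equation. List these thresholds from the least to the most patient component. Theorem~\ref{thm:main} shows that every sequence of moves that the optimal boundary makes across a level already appears in this list. Conversely, some mixture makes the boundary follow any finite sublist as closely as we wish. Hence the boundary is decreasing, increasing, or single-peaked for all mixtures \emph{if and only if} the list is. These conditions bear on primitives alone.

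\topic{Applications to Specific Models}

\noindent\textbf{1)} In sequential sampling, suppose the loss from an error has nonincreasing elasticity in the size of the drift, as the $0$--$1$ and linear losses do. For every symmetric prior, however many modes it has, the evidence boundary is continuous and single-peaked (Theorem~\ref{thm:shape}). The result allows for discounting, and single-peakedness survives a deadline.

\smallskip\noindent\textbf{2)} Under the $0$--$1$ loss, the boundary collapses if every possible task would be solved with accuracy below a universal constant, about $91.7\%$, were its difficulty known. It expands if every task would be solved with accuracy above that constant (Proposition~\ref{prop:cutoff}).

\smallskip\noindent\textbf{3)} In the Gaussian model of \citet{Ch61} and \citet{FSS}, the boundary is decreasing if and only if the prior variance is at most a critical value. Otherwise it rises once and then falls (Proposition~\ref{prop:gauss}).

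\smallskip\noindent\textbf{4)} Accuracy on a given task inherits the shape of the boundary, so a constant cost of time can generate the inverted U reported by \citet{Chen}. Yet, without discounting, accuracy pooled across tasks strictly falls for every symmetric non-binary prior and every nondecreasing loss (Theorem~\ref{thm:pooled}).

\smallskip\noindent\textbf{5)} The principle also covers one-sided problems such as experimentation (Theorem~\ref{thm:onesided}).

\topic{Related literature}

The closest papers are \citet{CD}, \citet{EV}, and \citet{FSS}. Their monotonicity results for sequential sampling concern boundaries in the space of \emph{beliefs}. The first two treat any prior with a constant loss, and the third a Gaussian prior with a linear loss. \citet{BW} extend the underlying comparison of beliefs to exponential families and general posterior statistics. \citet{QS} give comparative statics in the discount rate. None of these results describes a boundary that changes direction. On the other hand, our sampling results need a symmetric prior, whereas those for a constant loss do not.

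For Gaussian priors, \citet{FSS15} left open whether the evidence boundary is decreasing. The asymptotics of \citet{Bather} and \citet{Ch65} imply that it is not for very diffuse priors, and it can be computed from the integral equation of \citet{ZM}. These results do not bound its number of turns. For other priors, the evidence is numerical \citep{Drug,Moran,Malhotra}. In particular, \citet{Malhotra} find that boundaries can fall or rise with the mix of difficulties. Our theorems explain this finding and rule out all shapes that are not single-peaked.

The proofs draw on three existing ideas. Counting the intersections of two solutions of a parabolic equation goes back to Sturm \citep{Matano,Angenent}, and related level-curve arguments prove the convexity of free boundaries \citep{FJ,Ek04}. Modifying payoffs so that a given boundary becomes optimal appears in \citet{Bather} and \citet{KS}. Finally, Laplace transforms diminish variation \citep{Karlin}. Our step is to connect them: a constant boundary can be made optimal by changing payoffs at the indifference point only, and in a mixture this change is a Laplace transform whose integrand is signed by the stationary thresholds.

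\topic{Organization of the paper}

Section~\ref{sec:setting} sets up the model and Section~\ref{sec:results} states the general results. Section~\ref{sec:app} treats sequential sampling. Section~\ref{sec:ext} covers deadlines and one-sided problems. The Appendix contains the proofs.

\section{Setting}\label{sec:setting}

The state $X\geq0$ measures the distance from the point where the DM is indifferent between two alternatives. It solves
\[
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dB_t+dL_t .
\]
Here $B$ is a Brownian motion, $\mu$ and $\sigma>0$ are Lipschitz, and $L$ is the continuous nondecreasing process that reflects $X$ at $0$. Write $\LL=\frac12\sigma^2\partial_{xx}+\mu\partial_x$. For $t>0$, let $\mathcal T(t)$ be the set of bounded stopping times $\tau\geq t$. The \emph{value of waiting} is
\begin{equation}\label{eq:U}
U(t,x)=\sup_{\tau\in\mathcal T(t)}\E_{t,x}\left[\int_t^\tau k(s)\,dL_s-\int_t^\tau h(s,X_s)\,ds\right].\tag{$\mathcal U$}
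\end{equation}
This is what a symmetric choice problem becomes once the stopping payoff is subtracted. If stopping pays $G(t,X_t)$ and waiting pays a flow $f(t,X_t)$, both discounted to time $0$, It\^o's formula gives \eqref{eq:U} with $k(t)=G_x(t,0)$ and $h=-(f+G_t+\LL G)$. We call $k$ the \emph{stakes} and $h$ the \emph{cost}.

\begin{assumption}\label{as}
The stakes $k\geq0$ are continuously differentiable. The cost $h>0$ is continuous, and nondecreasing in $x$. The function $K(t)=\E_{t,0}\int_t^\infty k\,dL$ is locally bounded on $(0,\infty)$ and vanishes at infinity.
\end{assumption}

Under this assumption, $U$ is continuous, and nonincreasing in $x$ (Lemma~\ref{lem:dp}). The continuation region $\{U>0\}$ is therefore $\{x<b(t)\}$, where
\[
b(t)=\inf\{x:U(t,x)=0\}\in[0,\infty]
\]
is the \emph{optimal boundary}.

\begin{example}[\textbf{Sequential Sampling}]\label{ex}
The DM observes $Y_t=\theta t+B_t$. The \emph{task} $a=|\theta|$ has law $F$, with $F((0,\infty))>0$, and both signs of $\theta$ are equally likely given $a$.\footnote{If the prior is proportional to $e^{\theta y_0}$ times a symmetric measure, the boundary of that measure applies to $|Y_t+y_0|$. This covers all Gaussian priors.} Choosing $d\in\{-1,1\}$ pays $m(a)+d\,\sgn(\theta)\,u(a)$, where $u(0)=0$ and $u>0$ elsewhere. An error thus costs $2u(a)$. The DM pays a flow cost $c\geq0$ and discounts at rate $r\geq0$, with $c+rm(a)>0$. We allow $F$ to be improper and require only that $\int(1+|m|+u)e^{-a^2t/2}F(da)<\infty$ for all $t>0$.

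By Girsanov's theorem, we may take $Y$ to be a standard Brownian motion if we weight payoffs by $e^{\theta Y_t-\theta^2t/2}$. The DM picks $d=\sgn Y_\tau$. Let $X=|Y|$ and $\rho=r+a^2/2$. Averaging over the sign of $\theta$ gives
\[
G(t,x)=\int e^{-\rho t}\big(m(a)\cosh ax+u(a)\sinh ax\big)F(da),\quad f(t,x)=-c\int e^{-\rho t}\cosh (ax)\,F(da).
\]
We obtain \eqref{eq:U} for a reflected Brownian motion, with
\begin{equation}\label{eq:kh}
\begin{aligned}
k(t)&=\int e^{-\rho t}\,a\,u(a)\,F(da),\\
h(t,x)&=\int e^{-\rho t}\big[(c+rm(a))\cosh ax+ru(a)\sinh ax\big]F(da).
\end{aligned}
\end{equation}
Assumption~\ref{as} holds. Indeed, $\E_{0,x}\int_0^\infty e^{-\rho s}dL_s=e^{-\lambda x}/\lambda$ with $\lambda=\sqrt{2\rho}\geq a$, so
\begin{equation}\label{eq:bound}
U(t,x)\leq\E_{t,x}\int_t^\infty k\,dL\leq\int u(a)e^{-ax-a^2t/2}F(da).
\end{equation}
The DM stops as soon as the evidence satisfies $|Y_t|\geq b(t)$.
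\end{example}

\section{Analysis and results}\label{sec:results}

\subsection{Crossing Boundaries}

We describe a function by the way its sign alternates.

\begin{definition}
A \emph{pattern} is a sequence $(\varepsilon_1,\dots,\varepsilon_n)$ of alternating signs. A function $\phi$ \emph{displays} it if $\varepsilon_i\phi(t_i)>0$ for some $t_1<\dots<t_n$. The function is \emph{single-peaked} if there are no $t_1<t_2<t_3$ with $\phi(t_2)<\min\{\phi(t_1),\phi(t_3)\}$.
\end{definition}

\begin{theorem}\label{thm:cross}
Let $(k,h)$ and $(\tilde k,h)$ satisfy Assumption~\ref{as}, with optimal boundaries $b$ and $\tilde b$. Every pattern displayed by $b-\tilde b$ is displayed by $k-\tilde k$.
\end{theorem}

Suppose the first DM values waiting more than the second. Since their costs agree, the state must be able to travel to the indifference point, arriving at a date when her stakes are higher, with her valuing waiting more all along the way. A path of this kind cannot meet a path that favors the second DM. The paths therefore arrive in the order in which they left.

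\subsection{From Comparative Statics to Dynamics}

Let $A\subset[0,\infty)$ be a Borel set of \emph{types}. Type $\rho$ discounts at rate $\rho$. It has constant stakes $k_\rho\geq0$, with $k_0=0$, and a continuous nondecreasing cost $h_\rho(x)>0$. Both are measurable in $\rho$.

\begin{definition}
A problem satisfying Assumption~\ref{as} is a \emph{mixture} on $A$ if, for some measure $F$ on $A$,
\[
k(t)=\int e^{-\rho t}k_\rho\,F(d\rho),\qquad h(t,x)=\int e^{-\rho t}h_\rho(x)\,F(d\rho).
\]
\end{definition}

Mixtures arise from learning, as in \eqref{eq:kh}. They also arise when an opportunity expires at an unknown rate, or when a group whose members discount differently commits to a stopping rule.

Let $\psi_\rho$ solve $\LL\psi=\rho\psi$ with $\psi(0)=1$ and $\psi'(0)=0$. Put $\chi(x)=\exp\int_0^x2\mu/\sigma^2$ and
\begin{equation}\label{eq:kz}
k^z_\rho=\int_0^z\frac{2\chi(x)}{\sigma^2(x)}\,\psi_\rho(x)h_\rho(x)\,dx .
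\end{equation}
These are the stakes at which type $\rho$, acting alone, would stop at the level $z$ (Lemma~\ref{lem:flat}). They increase strictly with $z$. The type's \emph{stationary threshold} $b^*(\rho)$ is thus the root $z$ of $k_\rho^z=k_\rho$. We assume that this root exists, as it always does for Brownian motion.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $b$ be the boundary of a mixture on $A$ and let $z>0$. If $b-z$ displays the pattern $(\varepsilon_1,\dots,\varepsilon_n)$, there are types $\rho_1>\dots>\rho_n$ in $A$ such that $\varepsilon_i\,(b^*(\rho_i)-z)>0$ for all $i$.
\item Conversely, given $\rho_1>\dots>\rho_n$ in $A$ and $\Delta>0$, there are a mixture of these types and dates $t_1<\dots<t_n$ such that $|b(t_i)-b^*(\rho_i)|\leq\Delta$ for all $i$.
\item If $\rho_0=\min\operatorname{supp}F$ lies in $A$ and $b^*$ is continuous at $\rho_0$, then $b(t)\to b^*(\rho_0)$ as $t\to\infty$.
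\end{enumerate}
\end{theorem}

As time passes, weight shifts toward the patient types. The boundary is not an average of their thresholds, because today's decision depends on the whole future boundary. The theorem says that this dependence creates no new crossings. It yields exact conditions for the usual shapes.

\begin{corollary}\label{cor}
Every mixture on $A$ satisfies $\inf_Ab^*\leq b\leq\sup_Ab^*$. Moreover, the boundary of every mixture on $A$ is
\begin{enumerate}
\item \textbf{nonincreasing} if and only if $b^*$ is nondecreasing on $A$;
\item \textbf{nondecreasing} if and only if $b^*$ is nonincreasing on $A$;
\item \textbf{single-peaked} if and only if $b^*$ is single-peaked on $A$.
\end{enumerate}
\end{corollary}

\noindent\textbf{Example~\ref{ex} (continued).} Types are tasks. Since $\rho=r+a^2/2$, easier tasks are less patient. The stationary threshold is that of a DM who knows $a$, as in \citet{Wald}. We denote it by $b^W(a)$. By \eqref{eq:kz}, it is the root $z$ of
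\begin{equation}\label{eq:wald}
a\,u(a)=2\int_0^z\big[(c+rm(a))\cosh ax+ru(a)\sinh ax\big]\cosh\big(x\sqrt{a^2+2r}\big)\,dx .
\end{equation}
For any symmetric prior and any loss, the evidence boundary crosses a level at most as often as $b^W$ does when tasks go from easy to hard.

\section{Applications and Examples}\label{sec:app}

This section studies Example~\ref{ex}.

\subsection{The Evidence Boundary for an Arbitrary Prior}

\begin{conditionE}
On $(0,\infty)$, $\log\dfrac{u(a)}{c+rm(a)}$ is a concave function of $\log a$.
\end{conditionE}

When $r=0$ or $m$ is constant, this says that the loss has nonincreasing elasticity, which is true of every power of $a$. It also holds for any $r$ when a correct choice pays a power of $a$ and an error pays nothing.

\begin{theorem}\label{thm:shape}
Suppose Condition~E holds. For every $F$, the boundary $b$ is finite, positive, and continuous. It is constant if $b^W$ is constant $F$-almost everywhere, which requires $F$ to have at most two points in its support. In all other cases, there is $t^*\in[0,\infty]$ such that $b$ is \textbf{strictly increasing} on $(0,t^*)$ and \textbf{strictly decreasing} on $(t^*,\infty)$.
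\end{theorem}

\citet{FSS} show that essentially any boundary is optimal for some time-varying cost. Theorem~\ref{thm:shape} shows that freedom over the prior is much weaker. With a constant cost, no belief about difficulty makes a DM lower her standard of evidence and later raise it.

\subsection{Collapsing and Expanding Boundaries}

Let $r=0$ and $u(a)=u_0a^p$ for $a>0$, with $p>-1$. Let $y_p$ be the unique positive root of
\begin{equation}\label{eq:yp}
y(1+\cosh y)=(2+p)(y+\sinh y),
\end{equation}
and let $q_p=1/(1+e^{-y_p})$. Call a task \emph{hard} if a DM who knew its difficulty would be correct with probability at most $q_p$, and \emph{easy} if this probability is at least $q_p$. The task $a=0$ counts as hard.

\begin{proposition}\label{prop:cutoff}
Suppose $F$ is not a point mass. The boundary is strictly decreasing if all tasks in the support of $F$ are hard, and strictly increasing if all are easy.
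\end{proposition}

The cutoff depends on neither $c$, $u_0$, nor $F$. It is $q_0\approx0.917$ for the $0$--$1$ loss and $q_1\approx0.969$ for the linear loss.

\subsection{The Gaussian Model}

Let $r=0$ and $u(a)=u_0a$. \emph{Chernoff's boundary} $\beta$ is the optimal boundary when $F$ is Lebesgue measure. With the prior $\mathcal N(\theta_0,\nu)$, Bayes' rule shows that the DM stops when $|Y_t+\theta_0/\nu|\geq\beta(t+1/\nu)$.

\begin{proposition}\label{prop:gauss}
There is a universal constant $C_*\in(0,\infty)$ such that, with $s^*=C_*(u_0/c)^{2/3}$, the function $\beta$ strictly increases from $0$ on $(0,s^*]$ and strictly decreases to $0$ on $[s^*,\infty)$. Hence the evidence boundary is decreasing if and only if $\nu\leq1/s^*$. Otherwise it has a single peak, at time $s^*-1/\nu$.
\end{proposition}

\subsection{Speed and Accuracy}

Given the task $a$, the posterior odds on the sign of $\theta$ are $e^{2aY_t}$. A decision made at time $t$ is therefore correct with probability
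\[
P_a(t)=\frac1{1+e^{-2ab(t)}} .
\]
Under Condition~E, these curves are single-peaked, and they peak at the same date for all $a>0$. An analyst who pools the tasks instead observes
\[
P(t)=\frac{1+\Pi(t,b(t))}2,\qquad\text{where }\Pi(t,y)=\E[\sgn\theta\mid Y_t=y].
\]
Here a choice made when $\theta=0$ counts as correct half of the time.

\begin{theorem}\label{thm:pooled}
Suppose that $r=0$, that $u$ is nondecreasing, and that $F$ is not a point mass. Then $P$ is \textbf{strictly decreasing}.
\end{theorem}

\citet{FSS} prove this for Gaussian $F$ and linear $u$. The case of constant $u$ is in \citet{EV} and, with strictness, in \citet{CD}. Together with Proposition~\ref{prop:cutoff}, the theorem produces a reversal. When all tasks are easy, slower decisions are strictly more accurate on \emph{every} task and strictly less accurate in the pooled data. Opposite findings on speed and accuracy can thus come from the same DM.

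\section{Extensions}\label{sec:ext}

\subsection{Deadlines}

\begin{proposition}\label{prop:deadline}
Suppose the DM must stop by time $T$. Then part 1 of Theorem~\ref{thm:main} holds on $(0,T)$ for every pattern that ends with $+$. In particular, under Condition~E, the boundary in Example~\ref{ex} is single-peaked for every $F$ and every $T$.
\end{proposition}

\subsection{One-sided problems}

In exit and experimentation problems, the gain from waiting is a flow. Let $X$ now be a Brownian motion on $\mathbb R$ and let $A\subset(0,\infty)$. Each $h_\rho$ is continuous, with $xh_\rho(x)>0$ for $x\neq0$, so all types gain while $X<0$ and lose while $X>0$. With $h=\int e^{-\rho t}h_\rho\,F(d\rho)$, set
\[
U(t,x)=\sup_{\tau\in\mathcal T(t)}\E_{t,x}\left[-\int_t^\tau h(s,X_s)\,ds\right],\qquad b(t)=\sup\{x:U(t,x)>0\}.
\]
Assume that $h$ and $\bar K(t,x)=\E_{t,x}\int_t^\infty|h(s,X_s)|\,ds$ are finite and continuous. Assume also that, for each type, $\int_{-\infty}^ze^{x\sqrt{2\rho}}h_\rho(x)\,dx=0$ has a root $z=b^*(\rho)$. This is the usual equation for the stationary threshold.

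\begin{theorem}\label{thm:onesided}
Part 1 of Theorem~\ref{thm:main} holds for one-sided problems.
\end{theorem}

\begin{example}[\textbf{Experimentation}]
A project yields $dY_t=\theta\,dt+dB_t$ until it is abandoned. The prior is symmetric with a finite mean, and the discount rate is $r>0$. Let $X=-Y$ be the cumulative loss. The change of measure in Example~\ref{ex} gives, for each $a>0$, the type $\rho=r+a^2/2$ with cost $a\sinh ax$. Its threshold is $a^{-1}\operatorname{arsinh}(a/\sqrt{2r})$, which decreases in $a$. For every such prior, the cumulative loss that triggers abandonment is therefore nondecreasing in time and at most $1/\sqrt{2r}$. \citet{Yao} obtains related monotonicity results for Gaussian priors.
\end{example}

\begin{thebibliography}{99}\small
\bibitem[Angenent(1988)]{Angenent} Angenent, S. (1988). The zero set of a solution of a parabolic equation. \emph{J. Reine Angew. Math.} 390, 79--96.
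\bibitem[Bather(1962)]{Bather} Bather, J. A. (1962). Bayes procedures for deciding the sign of a normal mean. \emph{Proc. Cambridge Philos. Soc.} 58, 599--620.
\bibitem[Bayraktar and Wang(2026)]{BW} Bayraktar, E. and Y. Wang (2026). Convex order and preservation of convexity for Bayesian posterior updates. arXiv:2609.05065.
\bibitem[Camboni and Durandard(2024)]{CD} Camboni, M. and T. Durandard (2024). Comparative statics for optimal stopping problems in nonstationary environments. arXiv:2402.06999.
\bibitem[Cannon(1984)]{Cannon} Cannon, J. R. (1984). \emph{The One-Dimensional Heat Equation}. Addison-Wesley.
\bibitem[Chen et al.(2018)]{Chen} Chen, H., P. De Boeck, M. Grady, C.-L. Yang, and D. Waldschmidt (2018). Curvilinear dependency of response accuracy on response time in cognitive tests. \emph{Intelligence} 69, 16--23.
\bibitem[Chernoff(1961)]{Ch61} Chernoff, H. (1961). Sequential tests for the mean of a normal distribution. \emph{Proc. Fourth Berkeley Symp.} 1, 79--91.
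\bibitem[Chernoff(1965)]{Ch65} Chernoff, H. (1965). Sequential tests for the mean of a normal distribution III (small $t$). \emph{Ann. Math. Statist.} 36, 28--54.
\bibitem[Drugowitsch et al.(2012)]{Drug} Drugowitsch, J., R. Moreno-Bote, A. Churchland, M. Shadlen, and A. Pouget (2012). The cost of accumulating evidence in perceptual decision making. \emph{J. Neurosci.} 32, 3612--3628.
\bibitem[Ekstr\"om(2004)]{Ek04} Ekstr\"om, E. (2004). Convexity of the optimal stopping boundary for the American put option. \emph{J. Math. Anal. Appl.} 299, 147--156.
\bibitem[Ekstr\"om and Vaicenavicius(2015)]{EV} Ekstr\"om, E. and J. Vaicenavicius (2015). Bayesian sequential testing of the drift of a Brownian motion. \emph{ESAIM Probab. Stat.} 19, 626--648.
\bibitem[Friedman(1964)]{Friedman} Friedman, A. (1964). \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall.
\bibitem[Friedman and Jensen(1977)]{FJ} Friedman, A. and R. Jensen (1977). Convexity of the free boundary in the Stefan problem and in the dam problem. \emph{Arch. Rational Mech. Anal.} 67, 1--24.
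\bibitem[Fudenberg et al.(2015)]{FSS15} Fudenberg, D., P. Strack, and T. Strzalecki (2015). Stochastic choice and optimal sequential sampling. arXiv:1505.03342.
\bibitem[Fudenberg et al.(2018)]{FSS} Fudenberg, D., P. Strack, and T. Strzalecki (2018). Speed, accuracy, and the optimal timing of choices. \emph{Amer. Econ. Rev.} 108, 3651--3684.
\bibitem[Hobson(1998)]{Hobson} Hobson, D. (1998). Volatility misspecification, option pricing and superreplication via coupling. \emph{Ann. Appl. Probab.} 8, 193--205.
\bibitem[Janson and Tysk(2003)]{JT} Janson, S. and J. Tysk (2003). Volatility time and properties of option prices. \emph{Ann. Appl. Probab.} 13, 890--913.
\bibitem[Karlin(1968)]{Karlin} Karlin, S. (1968). \emph{Total Positivity}. Stanford University Press.
\bibitem[Kruse and Strack(2015)]{KS} Kruse, T. and P. Strack (2015). Optimal stopping with private information. \emph{J. Econ. Theory} 159, 702--727.
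\bibitem[Malhotra et al.(2018)]{Malhotra} Malhotra, G., D. Leslie, C. Ludwig, and R. Bogacz (2018). Time-varying decision boundaries: insights from optimality analysis. \emph{Psychon. Bull. Rev.} 25, 971--996.
\bibitem[Matano(1982)]{Matano} Matano, H. (1982). Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation. \emph{J. Fac. Sci. Univ. Tokyo IA} 29, 401--441.
\bibitem[Moran(2015)]{Moran} Moran, R. (2015). Optimal decision making in heterogeneous and biased environments. \emph{Psychon. Bull. Rev.} 22, 38--53.
\bibitem[Peskir and Shiryaev(2006)]{PS} Peskir, G. and A. Shiryaev (2006). \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser.
\bibitem[P\'olya and Szeg\H{o}(1976)]{Polya} P\'olya, G. and G. Szeg\H{o} (1976). \emph{Problems and Theorems in Analysis II}. Springer.
\bibitem[Quah and Strulovici(2013)]{QS} Quah, J. and B. Strulovici (2013). Discounting, values, and decisions. \emph{J. Polit. Econ.} 121, 896--939.
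\bibitem[Wald(1947)]{Wald} Wald, A. (1947). \emph{Sequential Analysis}. Wiley.
\bibitem[Yao(2006)]{Yao} Yao, Y.-C. (2006). Some results on the Gittins index for a normal reward process. \emph{IMS Lecture Notes Monogr. Ser.} 52, 284--294.
\bibitem[Zhitlukhin and Muravlev(2013)]{ZM} Zhitlukhin, M. and A. Muravlev (2013). On Chernoff's hypotheses testing problem for the drift of a Brownian motion. \emph{Theory Probab. Appl.} 57, 708--717.
\end{thebibliography}

\appendix
\section{Appendix: Main results}

\subsection{Toolbox}

Let $k$ be Borel and locally bounded. Let $W\geq0$ be continuous on $(0,\infty)\times[0,\infty)$, nonincreasing in $x$, and bounded on $[t,\infty)\times[0,\infty)$ for every $t>0$. Let $\tau_W$ be the first time $W(s,X_s)=0$. We say that $W$ \emph{solves} $(k,h)$ if, from every starting point $(t,x)$:
\begin{itemize}
\item[(a)] $M^W_s=W(s,X_s)+\int_t^sk\,dL-\int_t^sh(v,X_v)\,dv$ is a local supermartingale;
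\item[(b)] $M^W_{s\wedge\tau_W}$ is a local martingale;
\item[(c)] $W(s,X_s)\one_{\{s<\tau_W\}}\to0$ almost surely as $s\to\infty$.
\end{itemize}
Its \emph{boundary} is $\inf\{x:W(t,x)=0\}$.

\begin{lemma}\label{lem:dp}
Under Assumption~\ref{as}, $U$ solves $(k,h)$. The value $U^T$ with deadline $T$, extended by $0$ after $T$, solves $(k\one_{\{t<T\}},h)$.
\end{lemma}

\begin{proof}
Drive two copies of $X$ by the same Brownian motion. They coincide once they meet, and the higher one cannot touch $0$ before then. It thus has a higher cost and smaller increments of $L$. So $U$ and $U^T$ are nonincreasing in $x$ and at most $K(t)$, which gives boundedness and (c).

Let $U^{T,N}$ be the value with deadline $T$ and cost $h(t,x\wedge N)$. The pair $(X,L)$ depends continuously on its starting point in $L^2$, uniformly on bounded time intervals. After integrating $\int k\,dL$ by parts, we see that the gain process depends continuously on $(t,x)$ in $L^1$, uniformly in time. Hence $U^{T,N}$ is continuous. It satisfies (a) and (b) for the truncated data by the standard theory of the Snell envelope \citep[Section~2]{PS}. For $t<T$, the strong Markov property gives
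\[
0\leq U-U^T\leq K(T),\qquad 0\leq U^{T,N}-U^T\leq\mathbb P_{t,x}\Big(\max_{[t,T]}X\geq N\Big)\,\sup_{s\geq t}K(s).
\]
So the values converge locally uniformly as $N\to\infty$ and then $T\to\infty$. Property (a) passes to the limit up to the exit time from any compact set. So does (b), if we also stop when the limiting value falls to $\delta>0$. Finally, let $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $W$ solve $(k,h)$ and $\tilde W$ solve $(\tilde k,h)$, with boundaries $b$ and $\tilde b$. If $k=\tilde k$, then $W=\tilde W$. If $b-\tilde b$ displays a pattern at $t_1<\dots<t_n$, then $k-\tilde k$ displays it at some $s_1<\dots<s_n$ with $s_i\geq t_i$.
\end{lemma}

\begin{proof}
Let $D=W-\tilde W$.

\emph{Step 1. If $\varepsilon D(t,x)>0$, there is a continuous path $\xi:[t,s]\to[0,\infty)$ from $x$ to $0$ such that $\varepsilon D>0$ along its graph and $\varepsilon(k(s)-\tilde k(s))>0$.}

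By symmetry, take $\varepsilon=+$. Start $X$ at $(t,x)$ and let $\eta$ be the first time $D(s,X_s)\leq0$. Since $\tilde W\geq0$, we have $\eta\leq\tau_W$. By (a) and (b),
\[
D(s\wedge\eta,X_{s\wedge\eta})+\int_t^{s\wedge\eta}(k-\tilde k)\,dL
\]
is a local submartingale. Suppose that no path as above exists. Then $k(s)\leq\tilde k(s)$ whenever $s<\eta$ and $X_s=0$, so the integral is nonincreasing. Hence $D(s\wedge\eta,X_{s\wedge\eta})$ is a bounded submartingale. It reaches $0$ if $\eta<\infty$, and it tends to $0$ by (c) otherwise. Thus $D(t,x)\leq0$, a contradiction. Step 1 also proves the first claim of the lemma.

\emph{Step 2. The paths arrive in order.} Choose $x_i$ strictly between $b(t_i)$ and $\tilde b(t_i)$. At time $t_i$, one of the two functions vanishes on $[x_i,\infty)$, so
\begin{equation}\label{eq:ray}
\varepsilon_iD(t_i,x_i)>0,\qquad \varepsilon_iD(t_i,x)\geq0\ \text{ for all }x\geq x_i .
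\end{equation}
Let $\xi_i:[t_i,s_i]\to[0,\infty)$ be the path given by Step 1. Suppose $s_i\geq s_{i+1}$. Then $\xi_i$ is defined on $[t_{i+1},s_{i+1}]$, and $\varepsilon_{i+1}D<0$ along it. By \eqref{eq:ray}, $\xi_i(t_{i+1})<x_{i+1}=\xi_{i+1}(t_{i+1})$. The two paths never meet, because $D$ has opposite signs on them. Hence $\xi_i(s_{i+1})<\xi_{i+1}(s_{i+1})=0$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:small}
Let $Q=[t,t+\delta]\times[y-\Delta,y+\Delta]$ with $\delta>0$ and $0<\Delta\leq y$. Let $C=1+\max_{|x-y|\leq\Delta}|\sigma^2(x)+2\mu(x)(x-y)|$. If $C\sup_QU\leq\min\{\delta,\Delta^2\}\inf_Qh$, then $b(t)\leq y$.
\end{lemma}

\begin{proof}
Start at $(t,y)$. Let $\eta$ be the minimum of $\tau_U$, $t+\delta$, and the first time $|X-y|=\Delta$. For $\phi(s,x)=s-t+(x-y)^2$, we have
\[
U(\eta,X_\eta)\leq\frac{\sup_QU}{\min\{\delta,\Delta^2\}}\,\phi(\eta,X_\eta),\qquad\E\,\phi(\eta,X_\eta)\leq C\,\E[\eta-t].
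\]
Since $L$ is constant on $[t,\eta]$, (b) gives $U(t,y)=\E[U(\eta,X_\eta)-\int_t^\eta h\,ds]\leq0$.
\end{proof}

\subsection{Omitted proofs for Section~\ref{sec:results}}

Theorem~\ref{thm:cross} follows from Lemmas~\ref{lem:dp} and~\ref{lem:cross}. For Theorem~\ref{thm:main}, we construct a problem with the same cost and a constant boundary $z>0$. Let $w_\rho^z$ vanish on $[z,\infty)$ and solve
\[
\LL w-\rho w=h_\rho\ \text{ on }[0,z],\qquad w(z)=w'(z)=0.
\]
Put $W^z(t,x)=\int e^{-\rho t}w^z_\rho(x)\,F(d\rho)$ and $k^z(t)=\int e^{-\rho t}k^z_\rho\,F(d\rho)$.

\begin{lemma}\label{lem:flat}
In any mixture, $W^z$ solves $(k^z,h)$, and its boundary is $z$.
\end{lemma}

\begin{proof}
The equation for $w=w_\rho^z$ reads $(\chi w')'=2\chi\sigma^{-2}(\rho w+h_\rho)$. Integrating backward from $z$ shows that $w>0$ and $w'<0$ on $[0,z)$. Integrating the identity $\big(\chi(w'\psi_\rho-w\psi_\rho')\big)'=2\chi\sigma^{-2}\psi_\rho h_\rho$ over $[0,z]$ gives $-w'(0)=k^z_\rho$.

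Gronwall's inequality, applied to $(\sqrt{1+\rho}\,w,w')$, bounds $w$, $|w'|$ and $|w''|$ on $[0,z]$ by $Ch_\rho(z)e^{C\sqrt\rho}$, with $C$ independent of $\rho$. Since $h(t,z)$ is finite for all $t>0$, the integrals converge and can be differentiated. So $W^z$ is $C^1$, and $W^z_{xx}$ is continuous apart from a jump at $x=z$. Moreover,
\[
W^z_t+\LL W^z=h\one_{\{x<z\}}\quad(x\neq z),\qquad W^z_x(t,0)=-k^z(t).
\]
By It\^o's formula, $M^{W^z}+\int h\one_{\{X\geq z\}}ds$ is a local martingale. This gives (a) and (b). Property (c) holds because $X$ reaches $[z,\infty)$ in finite time. Finally, $W^z$ is nonincreasing in both variables, so it satisfies the required bound.
\end{proof}

Any finitely supported $F\neq0$ defines a mixture. Indeed, It\^o's formula for a compactly supported function with slope $-1$ at $0$ shows that $\E\int_0^\infty e^{-\rho s}dL_s<\infty$ when $\rho>0$. By Lemmas~\ref{lem:cross} and~\ref{lem:flat}, type $\rho$ alone has the value $e^{-\rho t}w^*_\rho(x)$, where $w^*_\rho=w_\rho^{b^*(\rho)}$, or $w^*_\rho=0$ if $k_\rho=0$.

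\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $\varphi_\rho=k_\rho-k_\rho^z$. It has the sign of $b^*(\rho)-z$, and
\begin{equation}\label{eq:laplace}
k(s)-k^z(s)=\int e^{-\rho s}\varphi_\rho\,F(d\rho).
\end{equation}

\emph{Part 1.} Apply Lemma~\ref{lem:cross} to $U$ and $W^z$. It shows that \eqref{eq:laplace} displays the pattern at some $s_1<\dots<s_n$. The vector of its values at these dates lies in the closed convex cone generated by the vectors $\varphi_\rho(e^{-\rho s_1},\dots,e^{-\rho s_n})$, $\rho\in A$. Strict inequalities survive approximation. So there is a finite sum $g(s)=\sum_\rho c_\rho e^{-\rho s}$, with each $c_\rho\neq0$ of the sign of $\varphi_\rho$, such that $\varepsilon_ig(s_i)>0$ for all $i$.

Order the coefficients by decreasing $\rho$, and let $N$ be their number of sign changes. By Descartes' rule for exponential sums, $g$ has at most $N$ real zeros \citep[Part~V, Problem~77]{Polya}. Hence $N\geq n-1$. If $N\geq n$, the coefficients display both patterns of length $n$. If $N=n-1$, then $g$ has no zero below $s_1$. So $\varepsilon_1$ is the sign of $g$ near $-\infty$, which is the sign of the first coefficient. In both cases, the coefficients display $(\varepsilon_1,\dots,\varepsilon_n)$.

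\emph{Part 2.} Fix $\bar\rho>\rho_1$. Give type $\rho_j$ the weight $e^{-N(\bar\rho-\rho_j)^2/2}$, and let $t_i=N(\bar\rho-\rho_i)$. Fix $i$ and measure time from $t_i$. Up to a common factor, which does not affect $b$, the weights become $\omega_j=e^{-N(\rho_j-\rho_i)^2/2}$. Thus $\omega_i=1$, and the other weights vanish as $N\to\infty$. Write $z=b^*(\rho_i)$.

No type can obtain more than its own value. So $U\leq\sum_{j\neq i}\omega_jw^*_{\rho_j}(0)\to0$ on $[0,1]\times[z,\infty)$, while $h\geq e^{-\rho_i}h_{\rho_i}(0)$ there. Lemma~\ref{lem:small} gives $b(t_i)\leq z+\Delta$ for large $N$.

If $z>\Delta$, start at $z-\Delta$ and let $\tau$ be the hitting time of $z$, which has a finite mean. Stopping at $\tau\wedge T$ and letting $T\to\infty$ shows that the value is at least
\[
w^*_{\rho_i}(z-\Delta)-\E[\tau]\sum_{j\neq i}\omega_jh_{\rho_j}(z).
\]
This is positive for large $N$, so $b(t_i)\geq z-\Delta$.

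\emph{Part 3.} Take $z>0$ different from $b^*(\rho_0)$. For some $\delta>0$, $\varphi$ has the strict sign of $b^*(\rho_0)-z$ on $A\cap[\rho_0,\rho_0+2\delta]$. The contribution of these types to \eqref{eq:laplace} is at least a positive multiple of $e^{-(\rho_0+\delta)s}$ in absolute value. That of the others is $O(e^{-(\rho_0+2\delta)s})$. So \eqref{eq:laplace} has this sign for all large $s$. By Lemma~\ref{lem:cross} with $n=1$, $b(t)-z$ cannot have the opposite sign for large $t$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
If one of the two bounds or three shapes fails, then for some $z>0$ the function $b-z$ displays $(-)$, $(+)$, $(-,+)$, $(+,-)$, or $(+,-,+)$, respectively. Part 1 of Theorem~\ref{thm:main} then gives the bounds and the ``if'' statements. Part 2 gives the ``only if'' statements.
\end{proof}

\subsection{Omitted proofs for Section~\ref{sec:app}}

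\begin{proof}[\textbf{Proof of Theorem~\ref{thm:shape}}]
\emph{Step 1. The boundary is positive and finite.} Starting at $(t,0)$, waiting for a short time $\delta$ gains an amount of order $k(t)\sqrt\delta$ and costs $O(\delta)$. Since $k>0$, we have $b(t)>0$. By \eqref{eq:bound}, $U(s,x)\to0$ as $x\to\infty$, uniformly in $s\geq t$. Lemma~\ref{lem:small} with $\delta=\Delta=1$ gives $b(t)<\infty$. This step does not use Condition~E.

\emph{Step 2. It is single-peaked.} Let $\gamma=(c+rm)/u$. For $a,z>0$, divide \eqref{eq:wald} by $au(a)$ and expand the hyperbolic functions in powers of $a$. We find that $b^W(a)-z$ has the sign of $1-\Phi(a)$, where
\[
\Phi(a)=\sum_{j\geq0}\big(\alpha_j\,\gamma(a)\,a^{2j-1}+\alpha_j'\,a^{2j}\big),\qquad\alpha_j>0,\quad\alpha'_j\geq0 .
\]
By Condition~E, each nonzero term is the exponential of a convex function of $\log a$. Such a term is convex in $\log a$, and it is affine on an interval only if it is constant there. Since $\gamma(a)/a$ and $\gamma(a)a$ cannot both be constant on an interval, $\Phi$ is strictly convex in $\log a$. Also $b^W(0)=0$. Thus $\{b^W\geq z\}$ is an interval and $\{b^W=z\}$ has at most two points. So $b^W$ is single-peaked, and so is $b$ by Corollary~\ref{cor}.

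\emph{Step 3. It is continuous.} We first record a fact. Suppose $b\geq z$ on $(t_1,t_2)$ with $t_1>0$, and let $D=U-W^z$. By (b), $D(s,X_s)$ is a local martingale in $(t_1,t_2)\times(0,z)$, so $D_t+\frac12D_{xx}=0$ there. Solutions of the heat equation are analytic in space \citep{Cannon}. So $D(t,\cdot)$ is analytic on $(0,z)$ for $t\in(t_1,t_2)$. This also holds at $t=t_1$, as one sees by extending the lateral data continuously to earlier times. The function $W^z(t,\cdot)$ is analytic on $(0,z)$ too. Indeed, with $\lambda=\sqrt{2\rho}$,
\begin{equation}\label{eq:w}
w^z_\rho(x)=2\int_x^z\frac{\sinh\lambda(y-x)}{\lambda}\,h_\rho(y)\,dy\qquad(x<z),
\end{equation}
where the fraction is $y-x$ if $\lambda=0$. The right side is entire in $x$ and locally bounded by $C(1+|m(a)|+u(a))e^{Ca}$. Hence $U(t_1,\cdot)$ is analytic on $(0,z)$.

By Step 2, $b$ has one-sided limits. Since $\{U>0\}$ is open, $b(t_0)\leq b(t_0\pm)$. If $b(t_0)<z<b(t_0+)$, then $U(t_0,\cdot)$ is analytic on $(0,z)$, positive near $0$, and zero near $z$. This is impossible, so $b(t_0+)=b(t_0)$.

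Now let $y>b(t_0)$. By right continuity, $U=0$ on $[t_0,t_0+\delta]\times[y-\Delta,\infty)$ for some $\delta,\Delta>0$. So the supremum of $U$ over $[t,t+\delta]\times[y-\Delta,y+\Delta]$ vanishes as $t\uparrow t_0$. Lemma~\ref{lem:small} gives $b(t_0-)\leq y$. Hence $b(t_0-)=b(t_0)$.

\emph{Step 4. Flat parts.} Suppose $b=z$ on $(t_1,t_2)$. Then $D(t,z)=0$ there, and odd reflection extends $D$ across $x=z$ as a solution of the heat equation. We claim that $D_x(t,z)=U_x(t,z-)$ is zero. Otherwise it is negative, and $U(s,x)\geq C^{-1}(z-x)^+$ near $(t,z)$. Start at $(t,z)$, and wait until time $t+\delta$ or the exit from this neighborhood. The expected value of $U$ is then at least of order $\sqrt\delta$, while the cost is $O(\delta)$. This contradicts (a), since $U(t,z)=0$.

So $D=D_x=0$ on $x=z$. By the heat equation, all $x$-derivatives of $D$ vanish there, and analyticity gives $D=0$ on $(t_1,t_2)\times[0,z]$. Start at $(t,0)$. Until the exit from this rectangle through $x=z$ or $s=t_2$, $\int(k-k^z)\,dL$ is a continuous local martingale of finite variation, so it vanishes. Since $L$ increases immediately, $k=k^z$ on $(t_1,t_2)$. By \eqref{eq:laplace} and the uniqueness of Laplace transforms, $b^W=z$ $F$-almost everywhere. In that case $b\equiv z$ by Corollary~\ref{cor}, and $F$ has at most two points in its support by Step 2. In all other cases, $b$ is single-peaked with no flat part, which proves the theorem.
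\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:cutoff}}]
Let $y=2ab^W(a)$, so that a DM who knows $a$ has accuracy $1/(1+e^{-y})$. Equation \eqref{eq:wald} becomes $y+\sinh y=2u_0a^{2+p}/c$. Thus $y$ increases with $a$, and
\[
\frac{d\log b^W}{d\log a}=\frac{(2+p)(y+\sinh y)}{y(1+\cosh y)}-1 .
\]
The left side of \eqref{eq:yp} minus the right side equals
\[
-2(1+p)y+\sum_{j\geq1}(2j-1-p)\frac{y^{2j+1}}{(2j+1)!}.
\]
The coefficients change sign exactly once, so this series has a single positive root $y_p$, at which it goes from negative to positive. Hence $b^W$ is strictly increasing on hard tasks and strictly decreasing on easy ones. Corollary~\ref{cor} gives monotonicity, and Theorem~\ref{thm:shape} makes it strict.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:gauss}}]
By \eqref{eq:wald}, $b^W(a)\leq u_0a^2/(2c)$. Part 3 of Theorem~\ref{thm:main} then gives $\beta(\infty)=0$. Next, $U(s,x)\leq u_0/x^2$ by \eqref{eq:bound}, while $h(s,x)=c\sqrt{\pi/(2s)}\,e^{x^2/(2s)}$. For any $y>0$, Lemma~\ref{lem:small} therefore applies with $\delta=s$ and $\Delta=y/2$ once $s$ is small. So $\beta(0+)=0$. Since $\beta>0$, Theorem~\ref{thm:shape} gives a unique peak $s^*\in(0,\infty)$. Finally, measuring $(t,Y,\theta)$ in units $(\ell^2,\ell,1/\ell)$ with $\ell^3=u_0/c$ reduces the problem to the case $u_0=c=1$. This gives the formula for $s^*$.
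\end{proof}

We turn to pooled accuracy. The function $\Pi$ is smooth, and $\Pi(t,\cdot)$ is an odd increasing bijection from $\mathbb R$ onto $(-1,1)$. Define $\Sigma>0$ by $\Sigma(t,\Pi(t,y))=\Pi_y(t,y)$. Under the DM's beliefs, $Z_t=\Pi(t,Y_t)$ is a martingale diffusion with volatility $\Sigma$. The next lemma is due to \citet{EV} when $F(\{0\})=0$; see also \citet{BW}. We include a proof that allows this atom.

\begin{lemma}\label{lem:vol}
If $F$ is not a point mass, then $\Sigma_t<0$.
\end{lemma}

\begin{proof}
Fix $\zeta\in(-1,1)$ and define $y(t)$ by $\Pi(t,y(t))=\zeta$. Let $\E_t$ be the posterior expectation at $(t,y(t))$, so that $\Sigma(t,\zeta)=\E_t[\theta(\sgn\theta-\zeta)]$. The time derivative of the log posterior density is $S(\theta)=y'(t)\theta-\theta^2/2+\text{const}$. It satisfies $\E_t[S]=\E_t[S\sgn\theta]=0$, so $\E_t[S\cdot(1\pm\sgn\theta)]=0$. It follows that the concave quadratic $S$ has roots $\theta_-<0<\theta_+$. Let
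\[
g(\theta)=\theta(\sgn\theta-\zeta)-(1-\zeta)\theta_+\frac{1+\sgn\theta}2+(1+\zeta)\theta_-\frac{1-\sgn\theta}2 .
\]
It equals $(1-\zeta)(\theta-\theta_+)$ for $\theta>0$ and $(1+\zeta)(\theta_--\theta)$ for $\theta<0$, and $g(0)<0$. Thus $Sg<0$ except at $\theta_\pm$. The posterior has at least three points in its support, so $\Sigma_t=\E_t[Sg]<0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:pooled}}]
Let $H(t,y)=\int e^{-a^2t/2}\cosh(ay)F(da)$, and define $V$ by $V(t,\Pi(t,y))=U(t,|y|)/H(t,y)$. The local time $\Lambda$ of $Z$ at $0$ satisfies $d\Lambda_s=\Pi_y(s,0)\,dL_s$. Returning to the DM's beliefs, we get
\[
V(t,\zeta)=\sup_\tau\E\left[\int_t^\tau\kappa(s)\,d\Lambda_s-c(\tau-t)\right],\qquad\kappa(s)=\frac{\int u(a)\,a\,e^{-a^2s/2}F(da)}{\int a\,e^{-a^2s/2}F(da)} .
\]
The derivative $\kappa'$ is a covariance between $u(a)$ and $-a^2/2$, so $\kappa$ is nonincreasing.

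We now use the time change of \citet{Hobson} and \citet{JT}. On the clock of its quadratic variation, $Z$ is a Brownian motion $\tilde B$ started at $\zeta$, with local time $\tilde L$ at $0$. Calendar time is the maximal solution of $T_t'(v)=\Sigma(T_t(v),\tilde B_v)^{-2}$ with $T_t(0)=t$. Therefore
\[
V(t,\zeta)=\sup_\eta\E\left[\int_0^\eta\kappa(T_t(v))\,d\tilde L_v-c\int_0^\eta\Sigma(T_t(v),\tilde B_v)^{-2}\,dv\right],
\]
where $\eta$ ranges over the stopping times of $\tilde B$ for which $T_t(\eta)$ is bounded. For $t<t'$, uniqueness for the differential equation gives $T_t<T_{t'}$. Any $\eta$ admissible at $t'$ is thus admissible at $t$. It pays at least as much there, because $\kappa$ and $\Sigma$ are nonincreasing in time. So $V$ is nonincreasing in $t$, and so is $\Pi(t,b(t))$.

Suppose $\Pi(t,b(t))=\zeta_0$ on $(t_1,t_2)$. By Step 1 of the proof of Theorem~\ref{thm:shape}, $0<\zeta_0<1$. On $(t_1,t_2)\times(0,\zeta_0)$, we have $V_t+\frac12\Sigma^2V_{\zeta\zeta}=c$, with $V=0$ on the side $\zeta=\zeta_0$. The coefficients and these boundary data are smooth, so $V$ is smooth up to that side \citep[Chapter~3]{Friedman}. The short-wait argument of Step 4 above gives $V_\zeta=0$ there. Hence
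\[
V(t,\zeta)\sim c\,(\zeta_0-\zeta)^2/\Sigma(t,\zeta_0)^2\qquad\text{as }\zeta\uparrow\zeta_0 .
\]
By Lemma~\ref{lem:vol}, the coefficient is strictly increasing in $t$. This contradicts the monotonicity of $V$.
\end{proof}

\section{Appendix: Extensions}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:deadline}}]
Apply Lemma~\ref{lem:cross} to $U^T$ and $W^z$. Then $k\one_{\{t<T\}}-k^z$ displays the pattern at some $s_1<\dots<s_n$. Since $\varepsilon_n=+$, we have $s_n<T$. So \eqref{eq:laplace} displays the pattern, and we conclude as in the proof of Theorem~\ref{thm:main}. The last claim follows because $(+,-,+)$ ends with $+$ and $b^W$ is single-peaked.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:onesided}}]
Since $h$ and $\bar K$ are continuous, Scheff\'e's lemma shows that $h(t+s,x+B_s)$ depends continuously on $(t,x)$ in $L^1(ds\otimes d\mathbb P)$. So $U$ is continuous, and so is
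\[
R(t,x)=-\E_{t,x}\int_t^\infty h(s,X_s)\one_{\{X_s<z\}}\,ds .
\]
Both are at most $\bar K$ in absolute value. The process $U(s,X_s)-\int h\,ds$ is a supermartingale, and a martingale until $U$ vanishes \citep[Section~2]{PS}.

Let $\lambda=\sqrt{2\rho}$ and $\varphi_\rho=-\lambda^{-1}\int_{-\infty}^ze^{\lambda y}h_\rho(y)\,dy$, which has the sign of $b^*(\rho)-z$. Define
\[
\Gamma(t,x)=\int\varphi_\rho\,e^{-\rho t-\lambda x}F(d\rho).
\]
The resolvent kernel of Brownian motion is $e^{-\lambda|x-y|}/\lambda$, and all the $h_\rho$ have the same sign. Hence $\int|\varphi_\rho|e^{-\rho t/2-\lambda z}F(d\rho)\leq\bar K(t/2,z)$. So the integral defining $\Gamma$ converges absolutely and locally uniformly, and $\Gamma(s,X_s)$ is a martingale.

Let $W=R-\Gamma$. The same kernel shows that $W=0$ for $x\geq z$, and that $W=\int e^{-\rho t}w_\rho^z\,F(d\rho)$ for $x<z$, with $w^z_\rho$ given by \eqref{eq:w}. In particular, $W>0$ for $0\leq x<z$. The process $W(s,X_s)-\int h\one_{\{X<z\}}ds$ is a martingale.

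Let $D=U-W$. Suppose $\varepsilon D(t,x)>0$, and let $\eta$ be the first time $D(s,X_s)=0$. On $\{D>0\}$ we have $U>0$, because $h<0$ for $x<0$ and $W\geq0$ for $x\geq0$. On $\{D<0\}$ we have $x<z$. Since $h>0$ for $x\geq z$, the process $\varepsilon D(s\wedge\eta,X_{s\wedge\eta})$ is a submartingale in both cases. Let $\mathbb Q_\lambda$ be the law of Brownian motion with drift $-\lambda$ started at $(t,x)$. Girsanov's theorem gives
\[
0<\varepsilon D(t,x)\leq2\,\E\bar K(T,X_T)+\int\varepsilon\varphi_\rho\,e^{-\rho t-\lambda x}\,\mathbb Q_\lambda(\eta>T)\,F(d\rho).
\]
The first term on the right vanishes as $T\to\infty$. By dominated convergence, some $\rho\in A$ has $\varepsilon\varphi_\rho>0$ and $\mathbb Q_\lambda(\eta=\infty)>0$. So there is a continuous path $\xi$ from $(t,x)$ that stays in $\{\varepsilon D>0\}$ forever and satisfies $\xi(s)/s\to-\sqrt{2\rho}$.

Now let $b-z$ display a pattern at $t_1<\dots<t_n$, and note that $b\geq0$. If $\varepsilon_i=+$, choose $x_i>z$ with $U(t_i,x_i)>0$. If $\varepsilon_i=-$, choose $x_i\in(b(t_i),z)$. Then \eqref{eq:ray} holds. Let $\rho_i$ and $\xi_i$ be the type and the path obtained from $(t_i,x_i)$. As in Lemma~\ref{lem:cross}, $\xi_i<\xi_{i+1}$ on $[t_{i+1},\infty)$. Comparing asymptotic slopes gives $\rho_i\geq\rho_{i+1}$. The inequality is strict because $\varphi$ has opposite signs at these two types.
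\end{proof}

\end{document}
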